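\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Herding with Gaussian Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When each private signal is the state plus noise, can the initial prior decide whether observational learning succeeds? Chen (2026) showed that a failure of \emph{escapability} causes herding for some prior, and asked whether it causes herding for every full-support prior when signals are location-shift with monotone likelihood ratios. We show that it need not, even for Gaussian noise. In an example with four states and five actions, society learns on one open set of priors and herds on another. With Gaussian noise and either two actions or at most three states, the answer is positive: escapability gives learning for every prior, and its failure gives herding for every full-support prior. In particular, the two-action conjecture of Kartik, Lee, Liu and Rappoport, which is false in general, holds for Gaussian signals on any finite set of real states.
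\end{abstract}

\section{Introduction}

Agents who learn from one another's choices may settle on a wrong choice forever \citep{B92,BHW92}. With two states, whether this happens is a property of the signals \citep{SS00}. With more states it also depends on preferences \citep[hereafter KLLR]{KLLR}, and, as \citet{C26} discovered, it can depend on the full-support prior. This paper asks: \emph{does the prior matter under the standard specification of a real state observed with Gaussian noise?}

Chen's main theorem has two parts. If a condition called escapability fails, there is herding for some prior. If the weaker condition of pairwise escapability fails, there is herding for every full-support prior. Gaussian signals always satisfy pairwise escapability, so the second part never applies to them. They violate escapability when one action is optimal at two states but not at some state in between, that is, when \emph{interval optimality} fails. Chen's Section 6 leaves open whether such a failure implies herding for every full-support prior, for location-shift signals with the monotone likelihood ratio property (MLRP). The evidence offered there is one symmetric Gaussian example with three states and two actions, in which it does.

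We prove two theorems. Theorem \ref{thm:pos} replaces ``some prior'' by ``every full-support prior'' for Gaussian signals in two settings: two actions with any finite number of states, and three states with any finite number of actions. The locations of the states, the noise variance and the payoffs are arbitrary, provided that each state has a unique optimal action.

Theorem \ref{thm:neg} shows that \emph{the answer to Chen's question is nevertheless negative}. Take four equally spaced states. A safe action is optimal in states $1$ and $4$, and there are bets on state $2$ and bets on state $3$. The safe action is also chosen by an agent who is torn between states $2$ and $3$. For suitable payoffs and precise Gaussian signals, there is an open set of priors from which society learns the state, and another from which it herds. By Theorem \ref{thm:pos}, four is the smallest number of states for which this can happen.

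Both theorems turn on how observers interpret the action shared by a low and a high state. If they are unsure whether it was prompted by a very low or a very high signal, both states gain at the expense of those in between, and a wrong herd can start. In the settings of Theorem \ref{thm:pos}, some history always creates this doubt. In the example, the safe action has a third explanation, a middling signal, which is always far more plausible than at least one of the other two.

\paragraph{Related Literature.}
\citet{AM21} and KLLR give conditions for learning at every prior in general state spaces. The working-paper version of KLLR conjectures a property of histories which implies that, with two actions, a failure of their excludability condition causes herding for every full-support prior. \citet{C26} disproves this with specially constructed three-state signal distributions, one of which satisfies MLRP. Those distributions are not location-shift, and learning is obtained off an exceptional null set of non-cascade priors. Theorem \ref{thm:neg} uses Gaussian signals and obtains learning at every prior in an open set.

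Several ingredients come from earlier work. Proposition \ref{prop:open} uses the comparison of deviation probabilities along a herd that appears in all three of these papers. Following a long run of one action by a run of another is the device behind Chen's symmetric Gaussian example (Appendix C.3 there). That proof relies on a line of beliefs that is invariant by symmetry; we use a connectedness argument instead. Our estimate for long runs is a sharper, two-sided form of the Gaussian asymptotics of \citet[Theorem 4]{HMT18}.

Section \ref{sec:model} sets up the model. Section \ref{sec:char} states the herding results and sketches the main proof. Section \ref{sec:dep} gives the example, and Section \ref{sec:disc} lists what remains open. The appendices contain the remaining proofs.

\section{Preliminaries}\label{sec:model}

\subsection{The Model}

The sets $\Omega$ of states and $A$ of actions are finite. The state $\omega$ is drawn from a prior $\mu_0$. Agents $t=1,2,\dots$ each see all earlier actions and a private signal, and choose an action to maximize the expectation of a common payoff $u(a,\omega)$. Given $\omega$, signals are independent with law $P_\omega$ and density $f(\cdot\mid\omega)$. These laws are mutually absolutely continuous. We write $\mu_s$ for the posterior from belief $\mu$ after signal $s$. Signals are \emph{Gaussian} if $\Omega\subset\mathbb R$ and $P_\omega=N(\omega,\sigma^2)$.

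Let $\Omega_a$ be the set of states where $a$ is uniquely optimal, and $B_a$ the set where it is not optimal. In a finite model, \emph{escapability} fails exactly when, for some action $a$, some $\omega_0\in B_a$ and some $C<\infty$,
\begin{equation}\label{eq:esc}
f(s\mid\omega_0)\le C\sum_{\omega\in\Omega_a}f(s\mid\omega)\qquad\text{for a.e. }s.
\end{equation}
\emph{Pairwise escapability} fails when a single term on the right suffices. \emph{Interval optimality} holds if any state lying between two states of $\Omega_a$ belongs to $\Omega_a$, for every $a$.

One Gaussian density is bounded by a multiple of a sum of others if and only if its mean lies in the convex hull of their means. So for Gaussian signals and unique optimal actions, escapability is equivalent to interval optimality.

\subsection{Adequate Learning and Herding}

There is \emph{adequate learning for $\mu_0$} if, in every equilibrium, agent $t$'s expected payoff tends to the full-information payoff. Otherwise there is \emph{herding for $\mu_0$}. A belief is \emph{stationary} if one action is optimal after almost every signal. It has \emph{adequate knowledge} if one action is optimal throughout its support. The \emph{public belief} is the posterior given the actions taken so far. We use three known facts.
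\begin{enumerate}[label=(K\arabic*)]
\item The public belief is a martingale and converges a.s.\ to a stationary belief. There is adequate learning for $\mu_0$ if and only if the limit has adequate knowledge a.s.\ in every equilibrium \citep[Lemmas 1 and 2]{C26}.
\item An action that has just been observed is optimal at the updated public belief. This is the overturning principle of \citet{SS00}.
\item With Gaussian signals, unique optimal actions and interval optimality, there is adequate learning for every prior. This is a case of \citet[Theorem 2]{C26}.
\end{enumerate}

\section{Characterization}\label{sec:char}

\subsection{Herding When Escapability Fails}

The prior that Chen constructs when escapability fails is stationary and need not have full support. For arbitrary signals, more is true.

\begin{proposition}\label{prop:open}
If escapability fails, there is herding for every prior in a nonempty open set of full-support priors.
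\end{proposition}

\begin{proof}
Take $a$ and $\omega_0$ as in \eqref{eq:esc}. There is $K$ such that $a$ is uniquely optimal at any belief $\nu$ with $\nu(\Omega_a)>K\nu(B_a)$. Consider any full-support prior with $K\mu_0(B_a)<\min_{\omega\in\Omega_a}\mu_0(\omega)$. Let $w_t(\omega)$ be the probability that the state is $\omega$ and the first $t$ actions are $a$. Let $q_t(\omega)$ be the conditional probability that the next action is not $a$. Integrating over signals gives $\sum_{\Omega_a}w_tq_t\le K\sum_{B_a}w_tq_t$. Since $w_tq_t=w_t-w_{t+1}$, the states in $\Omega_a$ lose at most $K\mu_0(B_a)$ in total. Each of them therefore has $\lim_t w_t(\omega)>0$, so $\sum_tq_t(\omega)<\infty$. By \eqref{eq:esc}, $\sum_tq_t(\omega_0)<\infty$, and $q_t(\omega_0)<1$ by absolute continuity. Hence in state $\omega_0$ everyone chooses $a$ with positive probability.
\end{proof}

\begin{theorem}\label{thm:pos}
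Suppose that signals are Gaussian, each state has a unique optimal action, and $|A|=2$ or $|\Omega|\le3$. If escapability fails, there is herding for every full-support prior.
\end{theorem}

With (K3), four statements are therefore equivalent in these settings: learning for some full-support prior, learning for every prior, escapability, and interval optimality. We also obtain the Gaussian case of KLLR's prediction, as formulated in \citet[Conjecture 1]{C26}.

\begin{corollary}
Suppose that signals are Gaussian and $A=\{a,b\}$. If $b$ is strictly preferred at some state lying between two states where $a$ is strictly preferred, there is herding for every full-support prior.
\end{corollary}

\begin{proof}
States at which the two actions tie affect no decision. Delete them and apply Theorem \ref{thm:pos}.
\end{proof}

\subsection{Proof Sketch of Theorem \ref{thm:pos}}

Suppose that some full-support prior leads to learning, and let $\cX$ be the closure of the set of such priors. This set is preserved by updating. We show that it is too large to avoid herding.

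First, $\cX$ contains a belief supported on exactly three states $l<m<r$, where an action $a$ is optimal at $l$ and $r$ and another action $b$ is optimal at $m$. With two actions we reach such a belief by repeating histories $b\cdots ba$. Each is timed to raise the odds of $r$ while the unwanted states stay negligible.

Second, $\cX$ contains a segment. Describe beliefs on these three states by the odds $(\lambda_1,\lambda_2)$ of $l$ and $r$ against $m$. After a long run of $b$, action $a$ is prompted only by signals in two remote tails. Observing $a$ then gives odds close to $(1-p,p)$, where $p$ is the share of the right tail. Along a run, $p$ moves slowly and forgets its initial value. We find one run with $p$ near $0$ and another with $p$ near $1$. Between them, they pass close to every $p$.

Third, stationary beliefs form a convex region with smooth boundary. Let $\lambda^\circ$ minimize $\lambda_1+\lambda_2$ on it. Observations of $a$ raise $\lambda_1+\lambda_2$, so near $\lambda^\circ$ they push beliefs into the region. Hence $\cX$ avoids both $\lambda^\circ$ and the interior of the region. Repeated observations of $a$ then carry the whole segment above the level of $\lambda^\circ$. But a path at that height that joins the two axes must cross the interior of the region. Appendix \ref{app:pos} gives the full proof.

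\section{Initial-Prior Dependence}\label{sec:dep}

\begin{example}\label{ex}
Let $\Omega=\{1,2,3,4\}$ and $P_\omega=N(\omega,\sigma^2)$, and put $\Lambda=e^{1/\sigma^2}$. Payoffs are
\[
\begin{array}{c|cccc}
 &1&2&3&4\\\hline
a&0&0&0&0\\
b&-1&1&-1-\Lambda^{-33}&-\Lambda^{3/2}\\
b'&-1-\Lambda^{-25}&1-\Lambda^{-40}&-1&-\Lambda^{3/2}\\
c'&-\Lambda^{3/2}&-1&1-\Lambda^{-40}&-1-\Lambda^{-25}\\
c&-\Lambda^{3/2}&-1-\Lambda^{-33}&1&-1
\end{array}
\]
The uniquely optimal actions in the four states are $a,b,c,a$. Interval optimality and escapability fail.
\end{example}

\begin{theorem}\label{thm:neg}
In Example \ref{ex}, let $\sigma$ be sufficiently small. There is adequate learning for every full-support prior with
\begin{equation}\label{eq:priors}
\tfrac12<\mu_0(2)/\mu_0(3)<2,\qquad \mu_0(1)<\Lambda^{-1001},\qquad \mu_0(4)<\Lambda^{-1001}.
\end{equation}
There is herding for every prior in another nonempty open set.
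\end{theorem}

Represent a full-support belief $\mu$ by the three signals $L,M,R$ at which neighboring states are equally likely:
\begin{equation}\label{eq:LMR}
\frac{\mu_s(2)}{\mu_s(1)}=\Lambda^{s-L},\qquad
\frac{\mu_s(3)}{\mu_s(2)}=\Lambda^{s-M},\qquad
\frac{\mu_s(4)}{\mu_s(3)}=\Lambda^{s-R}.
\end{equation}
Roughly, agents bet on state $2$ after signals in $(L,M)$ and on state $3$ after signals in $(M,R)$. They choose $a$ below $L$, above $R$, and in a window around $M$. Define the \emph{gaps} $G=M-L$ and $G^*=R-M$. A wrong herd requires both gaps to close.

\begin{lemma}\label{lem:gaps}
For all sufficiently small $\sigma$, every public belief reachable from a prior in \eqref{eq:priors} satisfies
\begin{equation}\label{eq:gaps}
\min\{G,G^*\}\ge-\tfrac14,\qquad \max\{G,G^*\}\ge1000.
\end{equation}
\end{lemma}

Each bet reveals that the signal lies in an interval, which can only widen the gaps. Only $a$ can narrow them. While $R$ is remote, $a$ is attributed to the left tail or to the window. This may close $G$, but the danger is that it also erodes $G^*$. The payoffs prevent this. The actions $b'$ and $c'$ keep the window away from a herd when a gap is large, and the entries $\Lambda^{3/2}$ control the width of the window when a gap is moderate. As a result, any erosion of $G^*$ must be preceded by a slow passage during which $G^*$ grows by more. Appendix \ref{app:neg} turns this into an explicit invariant set.

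\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $\nu$ be a stationary limit of public beliefs from a prior in \eqref{eq:priors}, and suppose that it is not a point mass. Extreme signals concentrate $\nu_s$ on the lowest or the highest state in the support. The action that is optimal after almost every signal is therefore optimal in both. So that action is $a$, and $\nu(1),\nu(4)>0$.

By \eqref{eq:gaps}, $R-L\ge999$, which says that $\mu(1)\mu(4)\le\Lambda^{-997}\mu(2)\mu(3)$. Hence $\nu$ has full support and itself satisfies \eqref{eq:gaps}. Near the midpoint of the larger gap, \eqref{eq:LMR} shows that $b$ or $c$ is strictly better than $a$. This contradicts stationarity. The limit is thus a.s.\ a point mass, and (K1) gives learning. The last claim is Proposition \ref{prop:open}.
\end{proof}

\section{Discussion}\label{sec:disc}

For Gaussian signals and unique optimal actions, the two theorems give the exact number of states at which the prior can start to matter: four. They do not give the exact number of actions. Two are too few and five suffice, and we do not know the answer for three or four. We also leave open whether the two-action result extends to infinitely many states, or to all log-concave noise distributions. Our proof uses the smooth boundary of the stationary region and the regularity of Gaussian tails, and log-concavity alone guarantees neither.

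\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proof of Theorem \ref{thm:pos}}\label{app:pos}

\subsection{Preliminaries}

Assume that interval optimality fails. Let $\cL$ be the set of full-support priors with adequate learning and $\cX$ its closure in $\Delta(\Omega)$. Suppose, for a contradiction, that $\cL\neq\emptyset$.

Rescale so that $\sigma=1$. Delete duplicate actions; this is harmless, since an equilibrium of the smaller game is one of the original game. We may also rescale payoffs state by state. Indeed, multiplying $u(\cdot,\omega)$ by a positive constant and dividing the prior weight of $\omega$ by that constant changes no decision.

The payoff difference between two actions at $\mu_s$ has the sign of a linear combination of the functions $e^{\omega s}$. So ties have probability zero unless the two actions agree on the support of $\mu$. The update $T_z(\mu)$ after action $z$ is therefore continuous at $\mu$ if $z$ has positive probability there and differs from every other action on the support. We use $T_z$ only at such beliefs. The set $\cL$ is preserved by updating, and by continuity so is $\cX$.

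Along a history $h$ starting at $\mu$, the \emph{weight} of $\omega$ is $\mu(\omega)\Pr(h\mid\omega)$. Weights never increase. If $\mu\in\cL$ and $z$ is not optimal at $\omega$, the weight of $\omega$ tends to zero along $z,z,\dots$

The letters $c$ and $C$ denote positive constants that may change from line to line. We use the following tail estimate and its mirror image. If $x\to\infty$ and $[x+o(1),x+1]\subset E\subset[x-o(1),\infty)$, then
\begin{equation}\label{eq:tail}
\log P_\omega(E)=-\tfrac12(x-\omega)^2+o(x),\qquad
\frac{P_\omega(E)}{P_{\omega'}(E)}\sim\frac{f(x\mid\omega)}{f(x\mid\omega')}.
\end{equation}

\subsection{Reduction to Three States}

\begin{lemma}\label{lem:reduce}
There are states $l<m<r$ and actions $a\ne b$, with $l,r\in\Omega_a$ and $m\in\Omega_b$, such that $\cX$ contains a belief with support $\{l,m,r\}$.
\end{lemma}

\begin{proof}
This is immediate if $|\Omega|=3$. Let $A=\{a,b\}$, with $a$ optimal at the lowest state, and normalize $u(a,\omega)-u(b,\omega)=\pm1$. Let $m=\min\Omega_b$, let $l$ be the state just below $m$, and let $r$ be the lowest state of $\Omega_a$ above $m$. Call a state \emph{lower} if it is below $l$, \emph{inner} if it is in $(m,r)$, and \emph{outer} if it is above $r$. Describe a belief by its odds $w(\omega)$ against $m$, and put $Z=-\log w(r)$.

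\medskip\noindent\emph{Step 1: there is a sequence in $\cL$ along which $w(l)\to1$, $w(\omega)\to0$ for $\omega\notin\{l,m\}$, and $-\log w(\omega)/Z\to\infty$ for outer $\omega$.}

By (K1) and (K2), in state $l$ agents eventually choose $a$ a.s. So from some belief in $\cL$ the history $a,a,\dots$ has positive probability in state $l$. Along it, let $q_t(\omega)$ be the probability of $b$ and $e^{-K_t(\omega)}$ the weight of $\omega$. Then $\sum_t q_t(l)<\infty=\sum_t q_t(m)$. For $\omega>m$ we have $q_t(m)\le C(q_t(l)+q_t(\omega))$. Hence $K_t(\omega)\to\infty$ for every $\omega\ge m$, and the signals leading to $b$ recede to $+\infty$. It follows that $q_t(\omega)=o(q_t(\omega'))$, and so $K_t(\omega)=o(K_t(\omega'))$, whenever $m\le\omega<\omega'$.

States $l$ and $m$ are equally likely after a signal $x_t=K_t(m)/(m-l)+O(1)$. All other states have vanishing posterior probability within distance $1$ of $x_t$. So \eqref{eq:tail} applies at $x_t$ to the signals leading to $b$. The odds after $a^tb$ are thus asymptotic to the posterior odds at $x_t$. They have the required properties, since $-\log w(\omega)\sim K_t(\omega)$ for $\omega>m$.

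\medskip\noindent\emph{Step 2: there are positive constants $\zeta,Z_*,D$ and $\gamma_1<\gamma_2<1$ with the following property. Suppose that a full-support belief satisfies}
\[
\begin{gathered}
\tfrac12\le w(l)\le2,\qquad Z\ge Z_*,\qquad w(\omega)\le\zeta\ \text{ for lower and inner }\omega,\\
w(\omega)\le e^{-DZ}w(r)\ \text{ for outer }\omega.
\end{gathered}
\]
\emph{Then some history $b^Ta$ keeps $w(l)$ in $[\frac12,2]$, does not raise the odds of lower or inner states, multiplies $Z$ by a factor in $[\gamma_1,\gamma_2]$, and multiplies $w(\omega)/w(r)$ by at most $e^{DZ}$ for outer $\omega$.}

Let $\delta$ be the least distance between states. Fix $\alpha\in(0,\delta)$ and a large $D$. Here $o(1)$ refers to $\zeta\to0$ and $Z\to\infty$. Let $w_t$ be the weights after $b^t$, with $w_0=w$, and let $q_t(\omega)$ be the probability that $a$ comes next. Let $L_t$ be the signal after which $l$ and $m$ are equally likely. Let $U_t$ be the signal after which $r$ is as likely as all states in $[m,r)$ together. Then $U:=U_0$ satisfies
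\begin{equation}\label{eq:UZ}
Z/(r-m)-C\le U\le Z/\delta+C.
\end{equation}
Let $T$ be the first time at which $L_t+U_t\le m+r-\alpha$.

The difference $w_t(\Omega_b)-w_t(\Omega_a)$ is nondecreasing, since observing $b$ discards only signals that favor $a$. It is bounded away from zero at $t=1$, and $w_t(\Omega_b\setminus\{m\})=o(1)$. So $w_t(m)\ge c$ for all $t$, and $L_t=\log w_t(l)/(m-l)+O(1)\le C$. With $k=2+\operatorname{diam}(\Omega)/(m-l)$, we show by induction that for $t\le T$,
\begin{equation}\label{eq:boot}
w_t(\omega)\ge c\,w_0(\omega)\quad(m\le\omega\le r),\qquad
w_t(\omega)\le C\,w_0(\omega)\,w_t(l)^k\quad(\omega<l).
\end{equation}

Suppose that \eqref{eq:boot} holds up to $t$. Then $U_t=U+O(1)$. Lower states are negligible relative to $l$ after signals above $L_t-1$. States above $m$ are negligible relative to $m$ after signals below $L_t+1$. Outer states are negligible relative to $r$ after signals below $U_t+1$. So the signals leading to $a$ consist of a left part, lying between the two half-lines $(-\infty,L_t\pm o(1)]$, and a right part of the form in \eqref{eq:tail} with $x=U_t$.

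If $t<T$, then $(U_t-r)-(l-L_t)>m-l-\alpha>0$. The right part therefore has probability at most $e^{-cU}q_t(l)$ in each state $\omega\le r$. Hence
\[
q_t(\omega)\le Cq_t(m)+e^{-cU}q_t(l)\qquad(m\le\omega\le r).
\]
The weight $w_t(l)$ falls below any fixed positive level within a bounded number of steps. During these steps the weights of states in $[l,r]$ change by bounded factors. If the level is small enough, then afterwards every $q_t(\omega)$ is at most $\frac12$, and $q_t(\omega)\ge kq_t(l)$ for lower $\omega$. The latter gives the second bound in \eqref{eq:boot} at $t+1$. The first follows because $\sum_j q_j(m)\le C$ and, as $L_t\ge-U-O(1)$, $\sum_{j\le t}q_j(l)=O(U)$. The constants in the induction hypothesis affect only the vanishing terms in these estimates, so the induction closes.

The time $T$ is finite, since otherwise $L_t$, and hence $q_t(l)$, would stay bounded below, forcing $w_t(l)\to0$ and $L_t\to-\infty$. In the last step both thresholds are remote and move by $o(1)$. Thus $L_T+U_T=m+r-\alpha+o(1)$, and the midpoint of the thresholds is above $m$.

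Now observe $a$. In states $\omega\le m$ the left part dominates. By \eqref{eq:tail} and \eqref{eq:boot}, the new odds of $l$ are $1+o(1)$, and those of a lower state are at most $Cw_0(\omega)w_T(l)=o(w_0(\omega))$. For $\omega>m$, \eqref{eq:tail} gives
\[
q_T(\omega)/q_T(m)=o(1)+\exp\bigl((\omega-r+\alpha+o(1))U\bigr).
\]
This is $o(1)$ for inner states and $e^{O(Z)}$ for outer states. For $\omega=r$ it shows that $Z$ falls by $(\alpha+o(1))U$. Since $\alpha<\delta$, \eqref{eq:UZ} completes Step 2.

\medskip\noindent\emph{Step 3.} Start from a late term of the sequence in Step 1, with $Z=Z_0$, and apply Step 2 until $Z<Z_*$. The ratios $w(\omega)/w(r)$ of outer states grow in total by at most $\exp(DZ_0/(1-\gamma_2))$. By Step 1, they satisfy the hypothesis throughout and still tend to zero along the sequence. At the end $w(l)\in[\frac12,2]$ and $Z\in[\gamma_1Z_*,Z_*]$. Any limit point of the final beliefs has support $\{l,m,r\}$.
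\end{proof}

\subsection{Beliefs on Three States}

Let $F=\{l,m,r\}$. Identify a belief $\mu$ on $F$ having $\mu(m)>0$ with its odds $\lambda=(\mu(l),\mu(r))/\mu(m)$, and let $Q=(0,\infty)^2$. Normalize payoffs so that on the $i$th axis $a$ is optimal exactly when $\lambda_i\ge1$. Write $m=\vartheta l+(1-\vartheta)r$ and
\[
S(\lambda)=\lambda_1+\lambda_2,\qquad \Pi(\lambda)=\lambda_1^{\vartheta}\lambda_2^{1-\vartheta}.
\]
Every signal multiplies $\Pi$ by the same constant $\kappa<1$. As the signal varies, the posterior from a point of $Q$ traces a whole level curve of $\Pi$.

Let $\cD$ be the set of beliefs on $F$ at which $a$ is not uniquely optimal. It is a finite union of triangles with vertices $(0,0)$, $(x,0)$, $(0,y)$, where $x,y\le1$. In particular $S\le1$ on $\cD$. Put $\bar\pi=\kappa^{-1}\max_{\cD}\Pi$. Action $a$ is chosen a.s.\ at $\lambda$ if and only if $\Pi(\lambda)\ge\bar\pi$. For compact $N\subset Q$, let
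\[
\cD_N=\cD\cap\{\Pi\in\kappa\,\Pi(N)\}
\]
be the set of posteriors from $N$ that lie in $\cD$. It is a compact subset of $Q$.

Beliefs in $\cL$ also put weight outside $F$. To control it we use a consequence of compactness:
\begin{itemize}
\item[($*$)] For each $\epsilon>0$ there is $K$ such that, if $a$ is not uniquely optimal at $\mu\in\Delta(\Omega)$, then either $\mu(F)\le K\mu(\Omega\setminus F)$ or $\mu(\cdot\mid F)$ is within $\epsilon$ of $\cD$.
\end{itemize}

\begin{lemma}\label{lem:drift}
Let $N\subset Q$ be compact, with $S<h$ on $\cD_N$ and $S>h$ on $N$ for some $h\ge0$. Let $\nu\in\cX\cap\Int N$. Then there is $\nu'\in\cX\cap T_a(N)$, not in $\Int N$, that is proportional to $\nu-\rho$. Here $\rho$ is a nonnegative combination of probability vectors in $\cD_N$.
\end{lemma}

\begin{proof}
Take $\mu^n\in\cL$ converging to $\nu$. Follow the weights $w_t$ along $a,a,\dots$ from $\mu^n$ until the belief conditional on $F$ leaves $\Int N$. Each step subtracts a nonnegative mixture of posteriors at which $a$ is not uniquely optimal. Posteriors of the first kind in ($*$) remove at most $K\mu^n(\Omega\setminus F)$ from $F$ over all steps together. Let $\epsilon\to0$ slowly enough with $n$ that this is $o(1)$. Up to and including the exit time, the weights on $F$ are then $\nu-\rho_t+o(1)$, where $\rho_t$ is a nonnegative mixture of beliefs within $o(1)$ of $\cD_N$.

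The linear function $w(l)+w(r)-hw(m)$ is positive at $\nu$ and negative near $\cD_N$. So $w_t(F)$ stays bounded away from zero. Since $w_t(m)\to0$, the exit time is finite. Let $\nu'$ be a limit point of the beliefs at exit. Continuity of $T_a$ gives $\nu'\in T_a(N)$.
\end{proof}

If $\Pi(\nu)>\bar\pi$, then $\cD_N$ is empty for a small disc $N$ around $\nu$, and the lemma would give $\nu'=\nu$. Therefore
\begin{equation}\label{eq:noint}
\Pi\le\bar\pi\quad\text{on }\cX\cap Q.
\end{equation}

\begin{lemma}\label{lem:edges}
The set $\cX\cap Q$ has limit points $(x,0)$ and $(0,y)$ with $x,y\in(0,\infty)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to find $(0,y)$. Take $\nu\in\cX\cap Q$ from Lemma \ref{lem:reduce}, and let $\cZ=\{\mu\in\cX\cap Q:\mu(r)\ge\nu(r)\}$.

\emph{The set $\cZ$ is not contained in the interior of any compact $N\subset Q$.} We may assume that $\nu\in\Int N$. Take $\mu^n\in\cL$ converging to $\nu$, and $\epsilon_n\downarrow0$ with $\mu^n(\Omega\setminus F)\le\epsilon_n^2$. Stop the public belief from $\mu^n$ when its conditional on $F$ leaves $\Int N$ or it puts more than $\epsilon_n$ outside $F$. By (K1) it stops a.s. By the maximal inequality, it stops for the second reason with probability at most $\epsilon_n$. Optional stopping then gives a stopped belief with at most $\epsilon_n$ outside $F$ and at least $\nu(r)-o(1)$ on $r$.

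Pass to a subsequence along which these beliefs converge to some $\nu'$ and the last action is constant. If that action is $a$, then $\nu'\in T_a(N)$. Otherwise ($*$) puts $\nu'$ in the convex hull of $\cD_N$. In both cases $\nu'\in Q$, so $\nu'\in\cZ\setminus\Int N$.

\emph{We have $\inf_{\cZ}\Pi=0$.} Suppose that $\Pi\ge\pi_0>0$ on $\cZ$. On $\cZ$ we also have $\Pi\le\bar\pi$ and $\lambda_2\ge\nu(r)$. So $\cZ$ contains beliefs $\mu$ with odds $(x,y)$ such that $x\to0$ and $y\to\infty$. Fix $\epsilon>0$ with $\epsilon^\vartheta\bar\pi<\pi_0/2$, and apply Lemma \ref{lem:drift} to $\mu$ with $h=2$ and
\[
N=\{\pi_0/2\le\Pi\le2\bar\pi,\ \epsilon x\le\lambda_1\le2x\}.
\]
The set $\cD_N$ does not depend on $x$, so the three coordinates of $\rho$ are within a fixed factor of one another. Since $\rho(l)\le\mu(l)=o(\mu(m))$, the resulting belief has $\lambda_2=(1+o(1))y$ and $\lambda_1\le(1+o(1))x$. It lies in $\cZ$ but not in $\Int N$, which forces $\lambda_1\le\epsilon x$. Then $\Pi<\pi_0$, a contradiction.

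Finally, take a sequence in $\cZ$ with $\Pi\to0$ and observe $b$. Let $s_0$ be the signal at which the posterior has $\lambda_2=1$. It is bounded above along the sequence. Action $b$ is optimal near the origin, and only in $\cD$. So the signals leading to $b$ lie below $s_0$ and include an interval $[s_0-n,s_0-C]$ with $n\to\infty$. Given $b$ and state $m$, the variable $s_0-s$ is therefore tight. The updated odds are the conditional expectation of the posterior odds, which are at most $1$. Hence they satisfy $\lambda_1\to0$ and $c\le\lambda_2\le1$.
\end{proof}

\begin{lemma}\label{lem:segment}
The set $\cX$ contains the segment $\{S=1\}$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\lambda\to0$ in $Q$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $\delta_1=m-l$, $\delta_2=r-m$ and $x_i=-\log\lambda_i/\delta_i+\text{const}$. When one posterior coordinate is bounded away from zero, the other is $O(e^{-c(x_1+x_2)})$. So the constants can be chosen such that, up to errors of this order in the endpoints, $b$ is chosen on $(l-x_1,r+x_2)$ and $a$ is chosen outside $(m-x_1-c_1,m+x_2+c_2)$, for fixed $c_1,c_2$.

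Let $p$ be the share of the right tail in the probability of $a$ in state $m$. Using \eqref{eq:tail},
\begin{equation}\label{eq:p}
T_a(\lambda)=(1-p,p)+o(1),\qquad
\log\frac p{1-p}=\log\frac{\Phi(-x_2-c_2)}{\Phi(-x_1-c_1)}+o(1).
\end{equation}
With $x=\min\{x_1,x_2\}$, Bayes' rule shows that observing $b$ changes $x_i$ by
\begin{equation}\label{eq:dx}
\Delta x_i=(1+o(1))\,\Phi(-x_i)/\delta_i-e_i,\qquad 0\le e_i\le Ce^{-cx}\Phi(-x).
\end{equation}
Thus $p$ changes by $o(1)$ in one step. If $x_1/x_2\in[\frac13,3]$, this follows from $x\Phi(-x)\to0$. Otherwise $p$ is within $o(1)$ of the same endpoint of $[0,1]$ before and after the step.

Let $y_i=1/\phi(x_i)$. By \eqref{eq:dx} and $\Phi(-z)\sim\phi(z)/z$, we always have $\Delta y_i\le C$. Moreover, $\Delta y_i=1/\delta_i+o(1)$ as long as $y_i/\min\{y_1,y_2\}$ is bounded. If one $y_i$ exceeds twice the other, then $|x_1-x_2|\ge c/x$, and one step cannot reverse their order. So $\min\{y_1,y_2\}$ rises by at least $c$ at each step. Every run of $b$ that starts near the origin therefore stays near it, and both $y_i(t)$ are of order $t$. This in turn gives $y_i(t)\sim t/\delta_i$. The values of $x_i(t)$ on any two runs thus differ by $o(1/x_i(t))$. By \eqref{eq:p}, the difference between their values of $p$ tends to zero.

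Fix $p^*\in(0,1)$ and a small neighborhood of the origin. On either axis, repeated observations of $b$ drive the odds to zero. By Lemma \ref{lem:edges}, this neighborhood contains a point of $\cX\cap Q$ with $p<p^*$ and one with $p>p^*$. Run $b$ from both. The two values of $p$ move in small steps and merge, so one of them comes close to $p^*$. Apply $T_a$ at that time and shrink the neighborhood. This gives $(1-p^*,p^*)\in\cX$. The endpoints follow because $\cX$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\lambda^\circ$ be the unique minimizer of $S$ on $\{\Pi\ge\bar\pi\}$, and put $S^\circ=S(\lambda^\circ)$. We have $\Pi(k\lambda^\circ)>\bar\pi$ for $k>1$. So Lemma \ref{lem:segment} and \eqref{eq:noint} give $S^\circ\ge1$.

We claim that $\lambda^\circ\notin\cX$. First, $S<S^\circ$ on $\cD\cap Q$. Otherwise $S^\circ=1$ and one of the triangles forming $\cD$ is all of $\{S\le1\}$. Then $\lambda^\circ\in\cD$, although $\Pi(\lambda^\circ)>\max_\cD\Pi$. So Lemma \ref{lem:drift} applies, with a fixed $h<S^\circ$, to all small discs $N$ around $\lambda^\circ$. If $\lambda^\circ\in\cX$, it yields points
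\[
\lambda'=\lambda^\circ+\theta(\lambda^\circ-\xi)\in\cX\cap T_a(N),\qquad \theta>0,\quad \xi\in Q,\quad S(\xi)<h.
\]
Since $T_a(\lambda^\circ)=\lambda^\circ$, we have $\theta\to0$ as $N$ shrinks. The gradient of $\Pi$ at $\lambda^\circ$ is a positive multiple of $(1,1)$. Hence $\Pi(\lambda')>\bar\pi$ for small $N$, contradicting \eqref{eq:noint}.

It follows that $\Pi<\bar\pi$ on the compact set $\cX\cap\{1\le S\le S^\circ\}$. Odds are a martingale in state $m$, and actions other than $a$ are a.s.\ taken at posteriors with $S<1$. So $T_a$ never lowers $S$ on $\{S\ge1\}$. On this compact set it raises $S$ strictly, and hence by a uniform amount. For large $t$, then, $T_a^t$ maps the segment $\{S=1\}$ into $\cX\cap\{S>S^\circ\}$. The image is a path from one axis to the other. It therefore contains $k\lambda^\circ$ for some $k>1$, contradicting \eqref{eq:noint}. Thus $\cL$ is empty.
\end{proof}

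\section{Proof of Lemma \ref{lem:gaps}}\label{app:neg}

In this appendix $o(1)$ refers to $\sigma\to0$, uniformly over the beliefs considered. Let $d=\sigma^2\log10$ and $x_+=\max\{x,0\}$. A superscript $+$ marks a value after one observation, and $\Delta$ marks its change. The example is symmetric under the reflection $s\mapsto5-s$, which sends $(L,M,R)$ to $(5-R,5-M,5-L)$ and exchanges $b,b'$ with $c,c'$. A star denotes the reflected version of a quantity or set.

\subsection{Preliminaries}

Fix a belief satisfying \eqref{eq:gaps}, and define
\begin{gather*}
N=M+\tfrac12(\tfrac32-G)_+,\qquad \underline N=M-\tfrac12(\tfrac32-G^*)_+,\qquad \gamma=(G-\tfrac32)_+,\\
U=\min\bigl\{M,\ \max\{M-7,\ \tfrac12(L+M)+4\}\bigr\}.
\end{gather*}
Then $N-\underline N\le\frac78$ and $N-L\ge\max\{G,\frac58\}$. The expected payoff of $b$ after signal $s$, divided by $\mu_s(2)$, is
\begin{equation}\label{eq:payb}
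1-\Lambda^{L-s}-(1+\Lambda^{-33})\Lambda^{s-M}-\Lambda^{3/2+2s-M-R}.
\end{equation}
This is concave in $s$, as is the corresponding expression for $b'$. The payoff vectors of $b$ and $b'$ are both at most $(-1,1,-1,-\Lambda^{3/2})$. Finally, $b$ is better than $b'$ exactly when $\Lambda^{8+L+M-2s}+\Lambda^{M-7-s}>1$. These facts and their reflections describe the set $E_z$ of signals leading to each action $z$, up to finitely many ties.
\begin{enumerate}[label=(S\arabic*)]
\item $E_a$ contains $(-\infty,L]\cup[\underline N,N]\cup[R,\infty)$ and lies within distance $d$ of this set. We speak of its left, middle and right pieces.
\item For $z\ne a$, $E_z$ is an interval. If $E_b$ is nonempty, its endpoints are within $2d$ of $L$ and $U$.
\item $E_a$ contains $[M,M+\sigma^2\Lambda^{-\gamma}/4]$. If $\frac32\le G\le22$, then $E_a\cap[M-d,M+d]$ has length $O(\sigma^2\Lambda^{-\gamma})$.
\end{enumerate}
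For (S3), put $s=M+\sigma^2x$. The payoffs of $c$ and $c'$, divided by $\mu_s(3)$, are at most $1-e^{-x}-\Lambda^{-\gamma}e^{-2x}$. This is negative for $0\le x\le\Lambda^{-\gamma}/4$. If $\frac32\le G\le22$ and $|x|\le\log10$, the normalized payoff of $b$ (for $x<0$) or $c$ (for $x>0$) is $1-e^{-|x|}-O(\Lambda^{-\gamma})$.

Suppose that the observed action reveals $s\in E$. For $z\in[1,4]$, let $P_z=N(z,\sigma^2)$ and $J_z=-\sigma^2\log P_z(E)\ge0$. Let $m(z)$ be the mean of $P_z$ conditional on $E$. It is increasing, and $\mathrm dJ_z/\mathrm dz=z-m(z)$. With $m_i=\int_i^{i+1}m(z)\,\mathrm dz$, Bayes' rule gives
\begin{equation}\label{eq:upd}
\begin{aligned}
\Delta L&=J_2-J_1=\tfrac32-m_1,&\qquad \Delta G&=J_1-2J_2+J_3=1-(m_2-m_1),\\
\Delta M&=J_3-J_2=\tfrac52-m_2,&\Delta G^*&=J_2-2J_3+J_4=1-(m_3-m_2).
\end{aligned}
\end{equation}
Call part of $E$ \emph{negligible} if its conditional probability is $o(1)$ for every $z\in[1,4]$. Discarding such a part changes each $J_z$ by $o(1)$. We use three facts.
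\begin{enumerate}[label=(F\arabic*)]
\item If $E$ is an interval, then $\Delta G\ge0$ and $\Delta G^*\ge0$, and $m(z)$ is within $\sigma$ of the point of $E$ nearest to $z$.
\item If $1-P_{z'}(E)\ge K(1-P_z(E))$ with $K\ge1$, then $J_{z'}\ge KJ_z$.
\item If $E\supset(-\infty,Z]$ and the part of $E$ above $Z+d$ is negligible, then $\Delta L,\Delta G,\Delta G^*\ge0$.
\end{enumerate}
In (F1), the inequalities hold because a convolution of log-concave functions is log-concave \citep{P73}. The bound on $m$ follows by comparison with a half-normal law. Fact (F2) is the convexity of $-\log(1-p)$. For (F3), if $Z\ge3.6$, then $f(\cdot\mid4)\ge2f(\cdot\mid3)$ off $E$. So $J_4\ge2J_3$ and $\Delta G^*\ge0$. If $Z<3.6$, discard the negligible part. Then $m(z)=\min\{z,Z\}+o(1)$, so $\Delta G^*\ge0.08-o(1)$. The thresholds $2.6$ and $1.6$ handle $\Delta G$ and $\Delta L$ in the same way.

\subsection{The Invariant Set}

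Let $\eta=10^{-5}$ and define
\begin{align*}
H(x)&=10^8(x-3+\eta)_+,& \Psi&=G^*-H(U),\\
\varphi(L)&=(L-2)_++\eta e^{\min\{L-2,0\}},& Y&=M-\varphi(L),\qquad \Theta=G^*+2\min\{Y,25\}-50.
\end{align*}
The function $\varphi$ is increasing and $1$-Lipschitz. For every $x$,
\begin{equation}\label{eq:ramp}
H\Bigl(x+\int_2^3(z-x)_+\,\mathrm dz\Bigr)\le H(x)+\tfrac1{200}.
\end{equation}
Indeed, the argument on the left is nondecreasing in $x$, and the integral is at most $\eta^2/2$ for $x\ge3-\eta$. Set
\begin{align*}
W_0&=\{\min\{\Psi,\Psi^*\}\ge-\tfrac14,\ \max\{\Psi,\Psi^*\}\ge1000\},\\
W_1&=\{G\ge-\tfrac14,\ U\ge3-\eta,\ L+U\ge4-4\eta,\ \Theta\ge1000\},
\end{align*}
and $W=W_0\cup W_1\cup W_1^*$. Every belief in $W$ satisfies \eqref{eq:gaps}. The priors in \eqref{eq:priors} have $M=\frac52+o(1)$ and $G,G^*>1000$, so they lie in $W_0$. Lemma \ref{lem:gaps} therefore follows from the next two lemmas.

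\begin{lemma}
For small $\sigma$, observing an action other than $a$ maps $W$ into $W$.
\end{lemma}

\begin{proof}
By symmetry we consider only $b'$ and $b$. By (S2) and (F1), neither gap falls. By (K2), the new belief has $\mu(2)\ge\mu(3)$. So $M^+\ge\frac52$ and $(\Psi^*)^+=G^+\ge G$.

After $b'$, (K2) also gives $\Lambda^7\mu(3)\ge\mu(2)+\Lambda^{15}\mu(1)$. Thus $U^+\le\frac52$, and the new belief is in $W_0$. From now on the action is $b$.

\medskip\noindent\emph{Step 1: $\Delta\Psi\ge0$.} Since $\Delta L\le\Delta M$, we have $\Delta U\le\Delta M$. So we may assume that $\Delta M>0$. If $U\le3.6$, (F1) gives
\[
\Delta G^*\ge0.08-o(1),\qquad \Delta M\le\int_2^3(z-U)_+\,\mathrm dz+o(1),
\]
and \eqref{eq:ramp} proves the claim. Let $U>3.6$. As $\Delta M>0$, the center of $E_b$ is below $\frac52$. So in state $3$, at least half the probability of missing $E_b$ comes from signals above it. There $f(\cdot\mid4)\ge\Lambda^{0.09}f(\cdot\mid3)$. By (F2), $J_4\ge(10^8+2)J_3$, and hence $\Delta G^*\ge10^8\Delta M$.

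Step 1 shows that $b$ maps $W_0$ into $W_0$. It also maps $W_1^*$ into $W_0$, since $\Psi=G^*\ge-\frac14$ and $G\ge1000$ on $W_1^*$. It remains to consider a belief in $W_1$. There, (F1) gives
\begin{equation}\label{eq:bstep}
L^+=L-\int_1^2(L-z)_+\,\mathrm dz+o(1),\qquad \Delta M\ge-(L-2)_+-o(1).
\end{equation}

\noindent\emph{Step 2: $\Delta Y\ge0$, and hence $\Theta^+\ge1000$.} If $\Delta M\ge0$, then $\Delta\varphi\le(\Delta L)_+\le\Delta M$. Suppose that $\Delta M<0$, so that the center of $E_b$ is above $\frac52$.

If $L\ge1.4$, then $L^+\le\min\{\frac32,L-0.08\}+o(1)$. So $\varphi$ falls by at least $(L-2)_+$ plus a fixed positive amount, which suffices by \eqref{eq:bstep}.

If $L<1.4$, then in state $2$ at least half the probability of missing $E_b$ comes from signals below it. By (F2), $J_1\ge\frac12\Lambda^{1.45-L}J_2$. Also $-1\le\Delta L\le0$. Therefore
\[
-\Delta\varphi\ge\eta e^{L-3}(J_1-J_2)\ge J_2\ge-\Delta M.
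\]

\noindent\emph{Step 3: the new belief is in $W$.} If $U^+<3-\eta$, it is in $W_0$. Otherwise we need $L^++U^+\ge4-4\eta$. If $L\ge1-2\eta$, then $L^+\ge1-3\eta$ by \eqref{eq:bstep}, which suffices. If $L<1-2\eta$, then \eqref{eq:bstep} shows that $L+U$ falls by at most $o(1)$. This suffices unless $L+U<4-3\eta$.

In the remaining case, $1-L\ge(U-3)_++2\eta$. The probability of missing $E_b$ in state $1$ or $2$ is then $o(1)$ times that in state $3$. So $J_1,J_2\le J_3/10$. Hence $\Delta L\ge-0.1J_3$ and $\Delta U\ge\min\{\Delta M,\frac12(\Delta L+\Delta M)\}\ge0.4J_3$, and $L+U$ rises.
\end{proof}

\begin{lemma}
For small $\sigma$, observing $a$ maps $W$ into $W$.
\end{lemma}

\begin{proof}
Call the left piece \emph{active} if $L+M\ge-2$, and the right piece active if $M+R\le12$. Since $R-L\ge999$, at most one is active.

An inactive piece is negligible. Indeed, if $L+M<-2$ and $z\in[1,4]$, then
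\[
\tfrac12(z-L)^2-\tfrac12(z-N)^2=\tfrac12(N-L)(2z-L-N)\ge\tfrac{25}{16}\max\{G,\tfrac58\}.
\]
Moving $L$ and $N$ by at most $d$ changes this by a factor $1+o(1)$, so it stays above $\gamma+0.9$. By (S1) and (S3), the middle piece contains an interval of length $\sigma^2\Lambda^{-\gamma}/4$ within $d$ of $N$. That interval outweighs the left piece by a factor tending to infinity. We discard inactive pieces when estimating $m$.

Suppose that neither piece is active. By symmetry let $G^*\ge1000$, so that $\underline N=M$. Then $m(z)\in[M-d,M+\frac78+d]$. By \eqref{eq:upd}, both gaps rise and $\frac32\le M^+\le\frac52+d$. Thus $U^+<3-\eta$ and $(U^*)^+=-2-M^+<0$. The new belief is in $W_0$.

By symmetry, assume from now on that the left piece is active. The belief is then in $W_0$ or $W_1$, and $G\le2M+2\le2U+16$.

\medskip\noindent\emph{Step 1: basic estimates.} We first check that $G^*\ge1000$. This is clear in $W_1$. In $W_0$ with $U\le3-\eta/2$, activity forces $U=M$. So $G<8$, and hence $\Psi\ge1000$. In $W_0$ with $U>3-\eta/2$, use $\Psi\ge999-G$, which holds throughout $W_0$, and $H(U)\ge4U+488$. These give
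\begin{equation}\label{eq:reserve}
G^*\ge2U+1471.
\end{equation}
Consequently $\underline N=M$, and by (S1),
\begin{equation}\label{eq:mrange}
\min\{z,L\}-o(1)\le m(z)\le N+o(1).
\end{equation}
With \eqref{eq:upd}, this gives $M^+\ge\frac32$ and $\Delta G^*\ge-\max\{G,M-2\}$. If $|L|\le10$ and $G\le22$, then (S1) and (S3) give the sharper estimate
\begin{equation}\label{eq:J}
J_z=\min\Bigl\{\tfrac12(z-L)_+^2,\ \tfrac12\operatorname{dist}(z,[M,N])^2+\gamma\Bigr\}+o(1).
\end{equation}

\noindent\emph{Step 2: $G^+\ge-\frac14$.} If $G\le0$, apply (F3) with $Z=N$. If $L\ge2.6$, then (F2) gives $J_3\ge2J_2$, so $\Delta G\ge0$. Now let $G>0$ and $L<2.6$. If $G\ge\frac32$, then $N=M$, and \eqref{eq:mrange} gives
\[
G^+\ge1-L+\int_1^2\min\{z,L\}\,\mathrm dz-o(1)\ge-0.1-o(1).
\]
If $G<\frac32$, then \eqref{eq:J} applies with $\gamma=0$. So in \eqref{eq:upd} we may replace $m(z)$, up to $o(1)$, by the nearest point of $(-\infty,L]\cup[M,N]$. That point moves by at most $1+G$ when $z$ moves by $1$. Hence $G^+\ge-o(1)$.

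\medskip\noindent\emph{Step 3: the new belief is in $W$ if $\Psi^+\ge1000$, or $\Theta^+\ge1000$, or $(G^*)^+\ge1050$.} Each condition gives $(G^*)^+\ge1000$. So $(U^*)^+=-2-M^+<0$ and $(\Psi^*)^+=G^+\ge-\frac14$. If $\Psi^+\ge1000$ or $U^+<3-\eta$, the new belief is in $W_0$.

Otherwise $M^+\ge U^+\ge3-\eta$. Then $Y^+\ge0$, so $\Theta^+\ge1000$ under either remaining condition. By (K2), the new belief satisfies $\mu(2)\le\mu(1)+2\mu(3)+\Lambda^{3/2}\mu(4)$. The last two terms are $o(\mu(2))$. Hence $L^+\ge\frac32-o(1)$, and the new belief is in $W_1$.

\medskip\noindent\emph{Step 4: one of these conditions holds.} There are four cases.

\smallskip\noindent\textbf{Case 1: $W_0$ with $U>3-\eta/2$.} Here $\Delta G^*\ge-2U-16$, so \eqref{eq:reserve} gives $(G^*)^+\ge1050$.

\smallskip\noindent\textbf{Case 2: $W_0$ with $U\le3-\eta/2$.} Here $U=M<3$, $L>-5$ and $\Psi\ge1000$, and \eqref{eq:J} applies. For $z\ge2$,
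\[
\tfrac12(z-L)_+^2\ge\tfrac12(z-N)_+^2+\gamma.
\]
This is clear if $\gamma=0$. If $\gamma>0$, then $N=M$, and the two squared terms differ by at least $\frac12(G-1)^2\ge G-\frac32$. Thus $J_z\ge\frac12(z-N)_+^2+\gamma-o(1)$ for $z\ge2$, with equality up to $o(1)$ at $z=3$. Since $N\le\frac{31}8$,
\[
\Delta G^*\ge\tfrac1{128}-o(1),\qquad \Delta M\le\int_2^3(z-M)_+\,\mathrm dz+o(1).
\]
As $U^+\le M^+$, \eqref{eq:ramp} gives $\Delta\Psi\ge\frac1{128}-\frac1{200}-o(1)>0$.

\smallskip\noindent\textbf{Case 3: $W_1$ with $G>22$.} Here $U=M-7$, so $L+M>10$ and $M>16$. Every $z\le4$ is closer to $(-\infty,L]$ than to $M$ by at least $2$. So (F3) applies with $Z=L$. It gives $\Delta G^*\ge0$ and $\Delta M\ge\Delta L\ge0$, whence $\Delta\Theta\ge0$.

\smallskip\noindent\textbf{Case 4: $W_1$ with $G\le22$.} We always have $Y\le G+2$ and $\Delta G\le1$. So $Y,Y^+\le25$, and
\[
\Delta\Theta=J_4-J_2-2\Delta\varphi,\qquad \Delta\varphi\le(\Delta L)_+\le J_2.
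\]

Suppose first that $L\ge2.3$. The complement of $E_a$ lies above $L$, at distance at least $L-2$ from state $2$. Since $N\le\max\{M,L+\frac32\}$, it contains $[L+1.6,L+1.9]\setminus[M-d,M+d]$. This set is within $L-2.1$ of state $4$. By (F2), $J_4\ge3J_2$, so $\Delta\Theta\ge0$.

Now let $L<2.3$ and put $v=2-L$. From $L+M\ge4-4\eta$ we get $-0.3<v<11.1$, so \eqref{eq:J} applies. It gives $J_2\le\frac12v_+^2+o(1)$ and $J_4=\min\{\frac12(v+2)^2,B\}+o(1)$, where
\[
B=\tfrac12(4-N)^2+\gamma\ge\tfrac12(N-3)^2+v.
\]
The inequality uses $\gamma\ge N-L-\frac32$.

If $v\le\frac12$, then $B\ge\frac12(v+\frac12)^2$. For $G<\frac32$ this follows from $4-N>v+\frac12$, and for $G\ge\frac32$ from $N-3\ge\frac12-v$. Hence
\[
\Delta\Theta\ge J_4-3J_2\ge\tfrac12(v+\tfrac12)^2-\tfrac32v_+^2-o(1)\ge0.02-o(1).
\]
If $v>\frac12$, then \eqref{eq:mrange} gives $L^+\le\frac{13}8+o(1)$, so $\Delta\varphi\le\eta$. Also $N-3\ge U-3\ge v-1-4\eta$. Hence
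\[
B-\tfrac12v^2\ge\tfrac12(v-1-4\eta)_+^2+v-\tfrac12v^2\ge\tfrac38,
\]
and $\Delta\Theta\ge\frac38-2\eta-o(1)>0$.
\end{proof}

\end{document}
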